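\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tb}{\bar t}

\title{Random triangle bases: mixing time of the solitaire\\ and permuton limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the solitaire on triangle bases of size $n$ has mixing time $e^{\Theta(\sqrt n)}$. This disproves Schabanel's conjecture that it is polynomial. We also find the limit shape of a uniform basis and the permuton limit of a uniform $3$-permutation avoiding $(12,12)$ and $(312,231)$, which answers questions of Elvey Price, Schabanel and Th\'evenin.
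\end{abstract}

\section{Introduction}

In this paper, we determine what a large random triangle basis looks like, and how long the natural dynamics on bases takes to produce one.

A \emph{triangle basis} is a set of $n$ cells in a triangular array of side $n$ from which the whole array can be recovered by repeatedly completing triangles of side $2$ that miss one cell. Bases come from the study of TEP subshifts \cite{Sa22}. They carry a local dynamics, the \emph{solitaire}, in which a point turns around an adjacent one. Salo and Schabanel \cite{SS23} proved that the solitaire connects the set $\B_n$ of bases, with diameter of order $n^3$. They later asked what a random basis looks like and whether one can be sampled efficiently \cite[Question 10.1]{SS25}.

A \emph{$3$-permutation} is a pair $(\sigma,\tau)$ of permutations, seen through its \emph{diagram} $\{(i,\sigma(i),\tau(i))\}$. Let $\A_n$ be the set of those of size $n$ that avoid the patterns $(12,12)$ and $(312,231)$. Confirming a conjecture of Bonichon and Morel \cite{BM22}, Schabanel \cite{Sch25} built a bijection $\Psi:\B_n\to\A_n$. The same paper proposes to sample both classes by playing the solitaire at random, and conjectures that this Markov chain mixes in polynomial time \cite[Section 8.2]{Sch25}. Elvey Price, Schabanel and Th\'evenin then found the asymptotic number of bases. They asked how the points of a uniform basis are distributed, and whether a uniform element of $\A_n$ converges to a permuton \cite[Section 7.1]{EPST26}.

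Our main result is that the conjecture fails, and that the mixing time $\tau_n$ of the solitaire is a stretched exponential.

\begin{thm}\label{thm:mixing}
There are constants $c,C>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(i)] We have $\exp\big(\sqrt{12n}-Cn^{1/4}\big)\leqslant\tau_n\leqslant\exp\big(C\sqrt n\big)$.
\item[(ii)] For all but a fraction $e^{-c\sqrt n}$ of the initial bases, the law of the chain after $\lfloor e^{c\sqrt n}\rfloor$ steps is at total variation distance at least $1-e^{-c\sqrt n}$ from the uniform law.
\end{enumerate}
\end{thm}

Our second result describes the uniform law itself. Let $e_1,e_2,e_3$ be the unit vectors, with indices taken modulo $3$, and let $\one=(1,1,1)$. Take independent uniform variables $S,Y\in[0,1]$ and $I\in\{1,2,3\}$, and set
\begin{align*}
\mu_\triangle&=\text{law of }\ \tfrac13(1-S)\one+S\big(Ye_{I+1}+(1-Y)e_{I+2}\big),\\
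\mu_\square&=\text{law of }\ \tfrac12(1-S^{2/3})\one+S^{2/3}\big(Ye_I+e_{I+1}\big).
\end{align*}
The \emph{empirical measure} of a set $P$ of $n$ points is $\frac1n\sum_{p\in P}\delta_{p/n}$. Bases are written in barycentric coordinates.

\begin{thm}\label{thm:shape}
The empirical measure of a uniform element of $\B_n$ converges to $\mu_\triangle$, and that of the diagram of a uniform element of $\A_n$ converges to $\mu_\square$. In both cases, for each weak neighborhood of the limit there is $c>0$ such that, for large $n$, the empirical measure lies outside this neighborhood with probability at most $e^{-c\sqrt n}$.
\end{thm}

The measure $\mu_\triangle$ has density $1/(2-6\min_ip_i)$ with respect to the uniform probability on the triangle. The permuton $\mu_\square$ is a propeller with three flat blades, which join the center of the cube to three pairwise skew edges. For comparison, the $3$-dimensional permuton limits found by Borga and Lin \cite{BL25} are random, and Elvey Price and Park \cite{EPP26} showed that avoiding $(12,12)$ alone leads to a curved surface.

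The idea behind both theorems is that a typical basis grows from a small seed by adding rows, almost all of which carry a single point. Each of the three sides receives a third of the rows, so the seed is at the center. Moving it to a corner costs a factor $e^{-\Theta(\sqrt n)}$ in probability, and this creates a bottleneck. On the other hand, about $\sqrt n$ rows on one side commute with about $\sqrt n$ rows on another with constant probability. This lets us pass from size $n$ to size $n-\Theta(\sqrt n)$ while losing only a constant factor, which gives the upper bound.

\paragraph{Structure of the paper}
Section~\ref{sec:defs} fixes the notation and states the earlier results that we use. The two bounds of Theorem~\ref{thm:mixing}(i) are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. In Section~\ref{sec:shape}, we prove Theorem~\ref{thm:shape} and deduce Theorem~\ref{thm:mixing}(ii). Section~\ref{sec:sampling} shows that exact sampling in polynomial time is nevertheless possible, and Section~\ref{sec:discu} lists some open problems.

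\section{Definitions and setting}\label{sec:defs}

\subsection{Bases, sums and 3-permutations}

For $u\in\N^3$, write $|u|=u_1+u_2+u_3$. The order $\leqslant$, the maximum $\vee$ and the minimum $\wedge$ are taken coordinatewise. Let $T_n=\{p\in\N^3\mid |p|=n-1\}$, so that the cell $(x,y)$ of \cite{Sch25} is our $(n-1-x-y,y,x)$. A \emph{triangle} is a set $\Delta(u)=\{p\in T_n\mid p\geqslant u\}$ with $|u|<n$. Its \emph{size} is $\sz{\Delta(u)}=n-|u|$, and we identify it with $T_{n-|u|}$ by translation. Its \emph{$i$-rows} are the level sets of $p_i$.

A \emph{basis} of $T_n$ is a set of $n$ cells that generates $T_n$ under the rule ``if two cells of a triangle of size $2$ are present, add the third''. A \emph{solitaire move} takes a triangle of size $2$ containing two points of a basis and moves one of them to the empty cell. The other point is the \emph{pivot}.

Two triangles $V=\Delta(v)$ and $W=\Delta(w)$ are disjoint if and only if $|v\vee w|\geqslant n$. They \emph{touch} if $|v\vee w|=n$. Their \emph{hull} is $\Delta(v\wedge w)$, the smallest triangle containing both. Since $|v|+|w|=|v\vee w|+|v\wedge w|$, disjoint triangles satisfy
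\begin{equation}\label{eq:hull}
\sz V+\sz W\leqslant\sz{\Delta(v\wedge w)},\quad\text{with equality if and only if they touch.}
\end{equation}
If they touch, we call $z=v\vee w$ the \emph{contact point}. The nonzero vectors $z-v$ and $z-w$ have disjoint supports. So, up to exchanging $V$ and $W$, there are $i$ and $0\leqslant h\leqslant\sz V$ with
\[z-w=\sz W e_i,\qquad z-v=he_{i+1}+(\sz V-h)e_{i+2}.\]
We then say that $W$ is \emph{attached} to $V$ in \emph{direction} $i$ with \emph{shift} $h$. The hull consists of $V$ and of $\sz W$ additional $i$-rows, which contain $W$. The union of a basis of $V$ and a basis of $W$ is called their \emph{shifted sum}.

Let $t_n=|\B_n|$ and $\tb_n=t_n/n!$. The following theorem gathers all that we use about bases.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] \cite{SS23} A triangle $V$ contains at most $\sz V$ points of a basis. Solitaire moves preserve $\B_n$ and make it a connected graph.
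\item[(ii)] \cite[Section 6]{Sch25} For $n\geqslant2$, the bases of $T_n$ are exactly the shifted sums of bases of two touching triangles with hull $T_n$.
\item[(iii)] \cite[Sections 5 and 6]{Sch25} There are bijections $\Psi:\B_n\to\A_n$ with the following property. Let $B'$ and $B''$ be bases of $V$ and $W$, with $W$ attached to $V$ in direction $i$ with shift $h$. Then the diagram of $\Psi(B'\cup B'')$ is obtained by inserting that of $\Psi(B'')$, as a block, in that of $\Psi(B')$. The block goes just above the $h$ lowest points in coordinate $i$, above all points in coordinate $i+1$, and below all points in coordinate $i+2$.
\item[(iv)] \cite[Theorem 1]{EPST26} We have $\tb_n\sim c_0e^{\sqrt{12n}}n^{5/12}$ for some $c_0>0$.
\end{enumerate}
\end{thm}

By (ii) we have $t_n\geqslant nt_{n-1}$, so $\tb_n$ is nondecreasing. By (iv), $\tb_n\leqslant e^{C\sqrt n}$. Here and below, $c$ and $C$ are positive constants that may change from line to line.

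\subsection{The solitaire chain}

One step of the chain picks one of the $\binom n2$ triangles of size $2$ uniformly. If it contains two points of the basis, they are replaced by a uniform pair of its cells. The transition matrix $P$ is an average of orthogonal projections, so it is symmetric with nonnegative spectrum. Its stationary law is the uniform law $\pi$ on $\B_n$. The \emph{mixing time} $\tau_n$ is the first time at which the chain is within total variation distance $1/4$ of $\pi$ from every initial basis. We use the standard conductance bounds \cite[Chapters 7, 12 and 13]{LP17}:
\begin{equation}\label{eq:cheeger}
\frac1{4\Phi}\leqslant\tau_n\leqslant\Big\lceil\frac{2\log(4t_n)}{\Phi^2}\Big\rceil,\qquad\text{where}\quad
\Phi=\min_{\varnothing\neq\mathcal S\subsetneq\B_n}\frac{\sum_{B\in\mathcal S,\,B'\notin\mathcal S}P(B,B')}{\min(|\mathcal S|,|\B_n\setminus\mathcal S|)}.
\end{equation}

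\subsection{Tight triangles and histories}

A triangle $V$ is \emph{tight} for a basis $B$ if $|B\cap V|=\sz V$. These are the saturated triangles of \cite{YY26}, and they carry the subbases of \cite{EPST26}.

\begin{lemma}\label{lem:tight}
Let $V$ be tight for $B\in\B_n$.
\begin{enumerate}
\item[(i)] The set $B\cap V$ is a basis of $V$, and replacing it by any basis of $V$ gives an element of $\B_n$.
\item[(ii)] If $V\neq T_n$, then $V$ touches a tight triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
The replacement claim is clear, since the new set generates $V$, hence $B$. We prove the rest by induction on $n$, the case $n=1$ being trivial. Write $B$ as a shifted sum on triangles $U_1$ and $U_2$. If $V$ lies in one of them, both claims follow by induction or from the fact that $U_1$ touches $U_2$.

Otherwise, let $V_k=V\cap U_k$. Neither $V_1$ nor $V_2$ is large enough to hold all of $B\cap V$, so both are nonempty. By \eqref{eq:hull}, $\sz V=|B\cap V|\leqslant\sz{V_1}+\sz{V_2}\leqslant\sz V$. So $V_1$ and $V_2$ are tight, they touch, and their hull is $V$. By induction $B\cap V$ is a shifted sum of bases, which proves (i). If $V\neq T_n$, we may assume $V_1\neq U_1$. Then $V_1=\Delta(v_1)$ touches a tight triangle $\Delta(w)\subset U_1$. Writing $V=\Delta(v)$, we have $w\vee v=w\vee v_1$, so $\Delta(w)$ touches $V$.
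\end{proof}

The hull of two touching tight triangles is tight, and it contains no other point of $B$. We can therefore grow any tight triangle up to $T_n$.

\begin{defin}
A \emph{history} of $B$ from $V_0$ is a chain of tight triangles $V_0\subset V_1\subset\dots\subset T_n$, together with tight triangles $W_l$ such that $W_l$ touches $V_l$ and their hull is $V_{l+1}$. If $V_l=\Delta(v)$ and $V_{l+1}=\Delta(v-d)$, then step $l$ has \emph{increment} $d$ and \emph{size} $|d|=\sz{W_l}$. The sequence of increments is the \emph{skeleton}.
\end{defin}

With the notation above, $d=z-w$. If $d$ is a multiple of $e_i$, the step has \emph{type} $i$. Then $W_l$ is attached to $V_l$ in direction $i$, and there are $\sz{V_l}+1$ possible contact points. Otherwise $d$ has two nonzero coordinates, the contact point is determined by $V_l$ and $d$, and we call the step a \emph{cap}. Caps have size at least $2$.

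Fix $V_0$, of size $m$, and a skeleton. This fixes all the $V_l$, as well as $j_l=\sz{V_l}$ and $k_l=\sz{W_l}$. The basis is then determined by $B\cap V_0$, the contact points and the bases $B\cap W_l$. Suppose that the contact point of each step $l$ is confined to a given set of at most $a_l$ values. The probability under $\pi$ of having such a history is at most
\begin{equation}\label{eq:count}
\frac{t_m}{t_n}\prod_la_lt_{k_l}=\frac{\tb_m}{\tb_n}\prod_la_l\,\omega(j_l,k_l),\qquad\text{where}\quad\omega(j,k)=\tb_k\binom{j+k}{k}^{-1}.
\end{equation}
We have $\omega(j,1)=1/(j+1)$. Since $\binom{j+k}k=\prod_{l=1}^k(1+j/l)$, we also have
\begin{equation}\label{eq:omega}
\omega(j,k)\leqslant\frac{k^2\,\tb_k}{j^2}\prod_{l=1}^{k-2}\Big(1+\frac jl\Big)^{-1}\qquad(k\geqslant2).
\end{equation}

\section{The lower bound: a bottleneck in a corner}\label{sec:lower}

In this section, we show that the solitaire can hardly change whether a corner of $T_n$ lies in a small tight triangle. Let $\Lambda_k=\Delta((n-k)e_1)$ be the corner triangle of size $k$, with $\Lambda_0=\varnothing$, and let $D_k=k-|B\cap\Lambda_k|\geqslant0$.

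\begin{lemma}\label{lem:move}
If a solitaire move changes $D_k$, then it changes no other $D_l$, and $D_{k+1}\leqslant D_k$ holds both before and after the move.
\end{lemma}
\begin{proof}
The move takes place in a triangle $\{u+e_1,u+e_2,u+e_3\}$ whose first cell is in $\Lambda_k\setminus\Lambda_{k-1}$ and whose other two cells are in $\Lambda_{k+1}\setminus\Lambda_k$. The pivot is one of these two cells.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mixing}(i)]
Let $r=\lceil C_0\sqrt n\rceil$, with $C_0$ a large constant. Let $\mathcal S$ be the set of bases with $D_k=0$ for some $1\leqslant k\leqslant r$.

Take any basis of $\Delta(e_2)$. Adding the cell $(n-1,0,0)$ gives a basis in $\mathcal S$. Adding $(0,0,n-1)$ instead gives a basis outside $\mathcal S$, because for $k<n$ its points in $\Lambda_k$ lie in $\Lambda_k\cap\Delta(e_2)$, which holds at most $k-1$ of them. So $\mathcal S$ and its complement both have probability at least $t_{n-1}/t_n\sim1/n$.

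By Lemma~\ref{lem:move}, a move can leave $\mathcal S$ only from a basis for which $\Lambda_r$ is tight. For $j\geqslant r$ and $C_0$ large enough, \eqref{eq:omega} gives
\[\sum_{k=2}^n\omega(j,k)\leqslant\frac1{j^2}\sum_{k=2}^nk^2\,\tb_k\,2^{-\min(j,k-2)}\leqslant\frac C{j^2}.\]
In a history from $\Lambda_r$ all steps have type $1$, so the skeleton is determined by the pairs $(j_l,k_l)$ with $k_l\geqslant2$. Steps of size $1$ contribute a factor $1$ to \eqref{eq:count}. Hence
\[\pi(\Lambda_r\text{ is tight})\leqslant\frac{\tb_r}{\tb_n}\prod_{j=r}^{n}\Big(1+\frac Cj\Big)\leqslant\exp\big(-\sqrt{12n}+O(n^{1/4})\big).\]
So $\Phi$ satisfies a bound of the same form, and \eqref{eq:cheeger} concludes.
\end{proof}

\begin{rem}
The first inequality of \eqref{eq:cheeger} does not need reversibility. The lower bound therefore holds for every chain with stationary law $\pi$ that makes at most one solitaire move per step.
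\end{rem}

\section{The upper bound: recursion on subtriangles}\label{sec:upper}

In this section, we prove an isoperimetric inequality for the solitaire graph. The recursion on overlapping blocks is in the spirit of the bisection method for kinetically constrained models \cite{CMRT08}. To lose only a constant at each scale, we first prove a weak inequality, with a square root, on a simple class of bases. We then extend it to all bases.

\subsection{Colorings and fibers}

A \emph{coloring} is a map $f:\B_m\to\{0,1\}$. Let $\partial f$ be the number of edges of the solitaire graph whose ends have different colors.

Following Santos \cite{San13}, we call a subset of a triangle \emph{$i$-spread} if it has exactly one point in each $i$-row. The $m!$ such subsets of $T_m$ are bases, by Theorem~\ref{thm:known}(ii). Let $X^i$ be a uniform $i$-spread basis, and set
\[\err(f)=\min_{\chi\in\{0,1\}}\ \max_{i}\ \Pro\big(f(X^i)\neq\chi\big).\]
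We denote by $\chi(f)$ the smallest color attaining the minimum. Let $K_m$ be the least constant such that
\[\err(f)\leqslant K_m\sqrt{\partial f/k!}\qquad\text{for all $k\leqslant m$ and all colorings $f$ of $\B_k$.}\]
It is finite because the solitaire graphs are connected.

If $V$ is tight for $B$ and $O=B\setminus V$, the \emph{fiber} $F=(V,O)$ is the set of all unions of $O$ with a basis of $V$. We also denote it by $F_V(B)$, and we put $\sz F=\sz V$. By Lemma~\ref{lem:tight}, it is a copy of the solitaire graph $\B_{\sz V}$. So $f$ induces a coloring $f_F$ of $\B_{\sz V}$, and we write $\chi(F)=\chi(f_F)$. An element of $F$ is \emph{$i$-spread in $F$} if its restriction to $V$ is $i$-spread. For any family of pairwise disjoint fibers, such as the fibers with a given triangle, we have
\begin{equation}\label{eq:disjoint}
\sum_F\partial f_F\leqslant\partial f.
\end{equation}

\begin{lemma}\label{lem:average}
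Let $f$ be a coloring of $\B_m$, and let $F$ be a random fiber defined on an event $E$. Assume that its possible values are pairwise disjoint, have size at most $m'$, and satisfy $\Pro(E,\,F=F_0)\leqslant2\sz{F_0}!/m!$. Assume that, given $E$ and $F$, the basis $X$ is uniform among the $i$-spread elements of $F$. Then
\[\Pro\big(E,\ f(X)\neq\chi(F)\big)\leqslant K_{m'}\sqrt{2\,\Pro(E)\,\partial f/m!}.\]
\end{lemma}
\begin{proof}
The left side is at most $K_{m'}\sum_{F_0}\Pro(E,\,F=F_0)\sqrt{\partial f_{F_0}/\sz{F_0}!}$. Apply the Cauchy--Schwarz inequality and \eqref{eq:disjoint}.
\end{proof}

\subsection{Spread bases}

\begin{prop}\label{prop:weak}
We have $K_m\leqslant e^{C\sqrt m}$.
\end{prop}
\begin{proof}
Let $m\geqslant16$ and $b=\lfloor\sqrt m/4\rfloor$. Let $f$ be a coloring of $\B_m$ and put $\varepsilon=K_{m-b}\sqrt{2\partial f/m!}$. We prove that $\err(f)\leqslant68\varepsilon$. This gives $K_m\leqslant\max(K_{m-1},100K_{m-b})$, and the result follows by induction since $\sqrt m-\sqrt{m-b}\geqslant1/16$.

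\smallskip
\emph{Step 1: layers.} An \emph{$i$-layer} is a set $x=\{x_0,\dots,x_{b-1}\}$ with $x_a$ in the row $\{p_i=a\}$ of $T_m$. We write $x_{<a}$ and $x_{\geqslant a}$ for its first $a$ points and for the remaining ones. For $j\neq i$, a point of $x$ is \emph{$j$-bad} if its coordinate $j$ is less than $b$. It is \emph{bad} if it is $j$-bad for some $j\neq i$, and this $j$ is unique since $m\geqslant3b$. A layer without bad points is \emph{clean}.

The points of a uniform layer are independent, and $x_a$ is bad with probability $2b/(m-a)\leqslant1/(4b)$. So the number $R$ of bad points satisfies
\begin{equation}\label{eq:bad}
\Pro(R\geqslant r)\leqslant4^{-r}.
\end{equation}
If $R\geqslant r$, let $a_r(x)$ be the least $a$ such that $x_{<a}$ contains $r$ bad points. In particular $a_0(x)=0$.

Let $g_i(x)=\chi(\Delta(be_i),x)$. If $x$ is the layer formed by the first $b$ rows of $X^i$, Lemma~\ref{lem:average} gives
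\begin{equation}\label{eq:layer}
\Pro\big(f(X^i)\neq g_i(x)\big)\leqslant\varepsilon.
\end{equation}

\emph{Step 2: changing direction.} Fix $i\neq j$ and $r\geqslant0$. Let $x$ be a uniform $i$-layer, and let $y$ be an independent $j$-layer, uniform among those with no $i$-bad point. Let $E_{r,j}$ be the set of $i$-layers for which $a=a_r(x)$ exists and $x_{\geqslant a}$ has no $j$-bad point. We claim that
\begin{equation}\label{eq:turn}
\Pro\Big(x\in E_{r,j},\ \ g_i(x)\neq\chi\big(\Delta(ae_i+be_j),\,x_{<a}\cup y\big)\Big)\leqslant4\varepsilon\,2^{-r}.
\end{equation}
Let $Y$ and $Z$ be uniform $j$-spread and $i$-spread bases of $\Delta(be_i+be_j)$, independent of $x$ and $y$. On the event $E=\{x\in E_{r,j}\}$, consider
\[F_1=\big(\Delta(be_i),\,x\big),\qquad F_2=\big(\Delta(be_i+be_j),\,x\cup y\big),\qquad F_3=\big(\Delta(ae_i+be_j),\,x_{<a}\cup y\big).\]
Given $E$ and $F_1$, the basis $x\cup y\cup Y$ is a uniform $j$-spread element of $F_1$, and the same holds with $F_2$. Given $E$ and $F_2$, the basis $x\cup y\cup Z$ is a uniform $i$-spread element of $F_2$, and the same holds with $F_3$. Indeed, given $E$ and $x_{<a}$, the points of $x_{\geqslant a}$ are independent and uniform in the first $b-a$ of the $i$-rows of $\Delta(ae_i+be_j)$.

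Let us check the other hypotheses of Lemma~\ref{lem:average}. The three fibers have size at most $m-b$. For $k=1,2$, the triangle of $F_k$ is fixed and each value has probability at most $\sz{F_k}!/m!$. Each value of $F_3$ has probability at most
\[\frac{(m-a)!}{m!}\cdot\frac{(m-2b)!}{(m-b)!}=\frac{\sz{F_3}!}{m!}\prod_{l=0}^{b-1}\frac{m-a-l}{m-b-l}\leqslant\frac{\sz{F_3}!}{m!}\,e^{2b^2/m}\leqslant\frac{2\sz{F_3}!}{m!}.\]
In any element of $F_3$, the points with $p_i<a$ are exactly those of $x_{<a}$. As $r$ is fixed, we recover $a$ from this element by reading its $i$-rows until $r$ bad points have been seen. So the possible values of $F_3$ are pairwise disjoint.

By Lemma~\ref{lem:average} and \eqref{eq:bad}, each of the four equalities
\[\chi(F_1)=f(x\cup y\cup Y)=\chi(F_2)=f(x\cup y\cup Z)=\chi(F_3)\]
fails on a part of $E$ of probability at most $\varepsilon2^{-r}$. This proves \eqref{eq:turn}.

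\smallskip
\emph{Step 3: removing the bad points one at a time.} Let $x$ be a uniform $i$-layer and let $x'$ be an independent uniform clean $i$-layer. For $0\leqslant r\leqslant R$, put $x^{(r)}=x_{<a}\cup x'_{\geqslant a}$ with $a=a_r(x)$. Then $x^{(0)}=x'$, and $x^{(R)}$ is a uniform layer. Since a uniform layer is clean with probability at least $3/4$, every layer $\xi$ satisfies
\[\Pro(R\geqslant r,\ x^{(r)}=\xi)\leqslant\tfrac43\,\Pro(x=\xi).\]
Assume $R>r$ and let $a=a_r(x)$. The layers $x^{(r)}$ and $x^{(r+1)}$ have the same first $a$ points. Among their remaining points, the first has no bad point and the second has exactly one. So for one of the two indices $j\neq i$, both layers belong to $E_{r,j}$, and for every $y$ they define the same fiber in \eqref{eq:turn}. We apply \eqref{eq:turn} to both layers and both values of $j$, and sum over $r$:
\begin{equation}\label{eq:clean}
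\Pro\big(g_i(x^{(R)})\neq g_i(x')\big)\leqslant\sum_{r\geqslant0}2\cdot2\cdot\tfrac43\cdot4\varepsilon\,2^{-r}\leqslant43\varepsilon.
\end{equation}

\emph{Step 4: a common color.} Let $G_1,G_2,G_3$ be the values of $g_1,g_2,g_3$ on three independent uniform clean layers. For $r=0$, the color that \eqref{eq:turn} compares with $g_i(x)$ is $g_j(y)$. Conditioning $x$ and $y$ to be clean gives $\Pro(G_i\neq G_j)\leqslant(4/3)^2\cdot4\varepsilon\leqslant8\varepsilon$.

Let $\chi$ be a most likely value of $G_1$. By independence, $\Pro(G_i\neq\chi)\leqslant16\varepsilon$ for $i=2,3$, and therefore $\Pro(G_1\neq\chi)\leqslant24\varepsilon$. With \eqref{eq:layer} and \eqref{eq:clean}, we obtain $\Pro(f(X^i)\neq\chi)\leqslant68\varepsilon$ for all $i$.
\end{proof}

\subsection{From spread bases to all bases}

Let $H_n$ be the least constant such that $|\{B\mid f(B)\neq\chi(f)\}|\leqslant H_n\,\partial f$ for all $k\leqslant n$ and all colorings $f$ of $\B_k$. Like $K_n$, it is finite.

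\begin{prop}\label{prop:strong}
We have $H_n\leqslant e^{C\sqrt n}$.
\end{prop}
\begin{proof}
Let $f$ be a coloring of $\B_n$, with $n\geqslant2$, and put $L=(10nK_n)^2$. A fiber $F$ is \emph{rough} if $L\,\partial f_F\geqslant\sz F!$, and \emph{calm} otherwise. A calm fiber satisfies $\err(f_F)\leqslant1/(10n)$. By \eqref{eq:disjoint}, the rough fibers with a given triangle satisfy
\begin{equation}\label{eq:rough}
\sum_F\sz F!\leqslant L\,\partial f.
\end{equation}
We also have the following property.
\begin{itemize}
\item[$(*)$] If $F\subset F'$ are calm and their triangles differ by one $i$-row, then $\chi(F)=\chi(F')$.
\end{itemize}
Indeed, the $i$-spread elements of $F$ form a fraction at least $1/n$ of those of $F'$. So at least $9/10$ of them have color $\chi(F')$, and at least $9/10$ of them have color $\chi(F)$.

Let $B$ be a basis with $f(B)\neq\chi(f)$. Decompose $B$ repeatedly as a shifted sum, always keeping a larger summand, until one point is left. Along this chain, $\chi(F_V(B))$ goes from $\chi(f)$ to $f(B)$. So there are touching tight triangles $V$ and $W$, with hull $U$, such that
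\begin{equation}\label{eq:jump}
\sz W\leqslant n/2\qquad\text{and}\qquad\chi(F_V(B))\neq\chi(F_U(B)).
\end{equation}
We fix one of the at most $n^6$ pairs $(V,W)$ and count the bases for which this happens.

One of $V,W$ is attached to the other in some direction $i$. Call this other triangle $U_0$, and let $U_0\subset U_1\subset\dots\subset U$ be obtained by adding one $i$-row at a time. Let $B'$ be obtained from $B$ by replacing $B\cap V$ with a uniform $i$-spread basis of $V$. Let $B''$ be obtained from $B'$ by doing the same, independently, in $W$. Then $B''$ is $i$-spread in $W$ and in every $U_l$. Consider the events
\begin{enumerate}
\item[(a)] $f(B')\neq\chi(F_W(B'))$;
\item[(b)] one of the at most $n+1$ fibers $F_W(B'')$, $F_{U_l}(B'')$ is rough.
\end{enumerate}
Note that $F_W(B')=F_W(B'')$ and $F_U(B)=F_U(B'')$. By \eqref{eq:jump}, one of the five equalities
\[\chi(F_V(B))=f(B')=\chi(F_W(B'))=f(B'')=\chi(F_{U_0}(B''))=\chi(F_U(B))\]
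must fail. Assume that $F_V(B)$ is calm. Outside (a) and (b), the second equality holds, and so does the fifth by $(*)$. Each of the other three fails outside (b) with probability at most $1/10$. Hence (a) or (b) occurs with probability at least $1/2$.

It remains to sum over the bases $B$ for which $V$ and $W$ are tight. By \eqref{eq:rough}, at most $\tb_nL\,\partial f$ of them have $F_V(B)$ rough. Summed over $B$, the probability that $B'$ takes a given value is at most $\tb_{\sz V}\leqslant\tb_n$. Applying the definition of $H_{\lfloor n/2\rfloor}$ in each fiber with triangle $W$, we get
\[\sum_B\Pro(\mathrm a)\leqslant\tb_nH_{\lfloor n/2\rfloor}\,\partial f.\]
Likewise, a given value of $B''$ has total probability at most $\tb_n^{\,2}$. A fiber $F$ with triangle $W$ or $U_l$ contains at most $\sz F!$ possible values of $B''$, since these are $i$-spread in $F$. So \eqref{eq:rough} gives
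\[\sum_B\Pro(\mathrm b)\leqslant(n+1)\,\tb_n^{\,2}L\,\partial f.\]
By Proposition~\ref{prop:weak}, these bounds give $1+H_n\leqslant e^{C\sqrt n}(1+H_{\lfloor n/2\rfloor})$. The result follows because $\sum_l\sqrt{n/2^l}=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mixing}(i)]
Apply Proposition~\ref{prop:strong} to the indicator function of a set $\mathcal S\subset\B_n$. It shows that at least $\min(|\mathcal S|,|\B_n\setminus\mathcal S|)/H_n$ edges leave $\mathcal S$. Each has transition probability $1/(3\binom n2)$. So $\Phi\geqslant e^{-C\sqrt n}$, and \eqref{eq:cheeger} concludes.
\end{proof}

\section{Large random bases and 3-permutations}\label{sec:shape}

In this section, we show that a typical basis has a history whose types and shifts are equidistributed, and we read both limits from this history.

\subsection{Greedy histories}

A basis has many histories, because steps of different types often commute. We select one in the manner of the lexicographic normal form for partially commuting words \cite{AK79}. The \emph{greedy history} from a tight triangle always takes an available step of smallest type, and takes a cap only when nothing else is available. Ties are broken by a fixed rule.

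Suppose that step $l$ of a greedy history has type $i$, that an earlier step $l'$ has a larger type, and that no step between them is a cap or has type $i$. Then $W_l$ is not attached to $V_{l'}$ in direction $i$, since such a step would have been preferred at time $l'$. This excludes $j_{l'}+1$ of the $j_l+1$ contact points, and the excluded set depends only on $V_0$ and the skeleton. We use this in two cases, in which we call step $l$ \emph{constrained} and set $a_l=j_l-j_{l'}$:
\begin{itemize}
\item $l'=l-1$;
\item step $l'$ has type $3$, step $l$ has type $2$, and they are separated by a nonempty run of steps of type $1$.
\end{itemize}
We set $a_l=1$ for caps and $a_l=j_l+1$ for all other steps. A step is \emph{free} if it has size $1$ and is not constrained. The \emph{defect} of a skeleton is the total size of its steps that are not free, and its \emph{weight} is $\prod_la_l\,\omega(j_l,k_l)$.

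\begin{lemma}\label{lem:skeleton}
Let $\delta>0$, and let $\theta\in(0,\infty)^3$ satisfy $\theta_1\theta_2\theta_3>\theta_1+\theta_2+\theta_3$. There are $\zeta>1$ and $C$ such that, for large $n$ and every triangle $\Delta(v)$ of size $m\geqslant\delta n$,
\[\sum_{\text{skeletons from }\Delta(v)}\text{weight}\cdot\zeta^{\text{defect}}\leqslant Cn^2e^{\theta\cdot v/\sqrt m}.\]
\end{lemma}
\begin{proof}
Choose $0<\vartheta_1<\theta_1$ and $0<\vartheta_2<\theta_2$ such that $(\vartheta_1\vartheta_2-1)\theta_3>\vartheta_1+\vartheta_2$. Put $\alpha=1/(\vartheta_1\vartheta_2-1)$, $\beta=\alpha\vartheta_1$ and $\gamma=\alpha\vartheta_2$, so that $\alpha+1=\beta\vartheta_2=\gamma\vartheta_1$. For $\zeta\in(1,1+\delta)$ close enough to $1$, we have
\begin{equation}\label{eq:four}
\zeta\beta<\alpha\theta_1,\qquad\zeta\alpha+1<\beta\theta_2,\qquad\alpha+1<\gamma\theta_1,\qquad\zeta(\beta+\gamma)<\theta_3.
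\end{equation}

Let $q=1/\sqrt m$ and $\rho_k=2k^2\,\tb_k\,\zeta^k(1+\delta)^{2-k}$, and note that $\sum_kk^2\rho_k<\infty$. Multiply the factor $a_l\,\omega(j_l,k_l)$ of a step with increment $d$ by $e^{-q\theta\cdot d}$, and also by $\zeta^{|d|}$ if the step is not free. The increments sum to $v$, so we must show that the products of the new factors sum to $O(n^2)$. By \eqref{eq:omega}, the new factor of a step of size $k$, with $a_l=a$, is bounded as follows.
\[\begin{array}{l|cc}
&k=1&k\geqslant2\\\hline
\text{type $i$, not constrained}&e^{-q\theta_i}&q^2\rho_k\\
\text{constrained}&a\zeta q^2&aq^4\rho_k\\
\text{cap ($3(k-1)$ possible increments)}&&q^4\rho_k
\end{array}\]

We record the constraints in a \emph{state}. After a step of size $k$ and type $i\in\{2,3\}$, the state is $(i,k)$. After a step of type $3$ followed by a nonempty run of type $1$, it is $(1,\ell)$, where $\ell$ is the total size of these steps. In all other cases, including at the start, it is $\circ$. The constrained steps are then those of type less than $i$ from $(i,k)$, with $a=k$, and those of type $2$ from $(1,\ell)$, with $a=\ell$. Define
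\[\varphi(\circ)=\alpha/q^2,\qquad\varphi(2,k)=k^2\beta/q,\qquad\varphi(3,k)=k^2,\qquad\varphi(1,\ell)=\gamma/q+\alpha\ell.\]
For a state $\sigma$, let $M\varphi(\sigma)$ be the sum, over all possible next increments, of the bound in the table times the value of $\varphi$ at the next state. Caps contribute $O(q^2)$ to this sum. Adding the contributions of the three types gives
\begin{align*}
(M\varphi-\varphi)(\circ)&\leqslant(\beta-\alpha\theta_1)/q+O(1),\\
(M\varphi-\varphi)(2,1)&\leqslant\zeta\alpha-\beta\theta_2+1+O(q),\\
(M\varphi-\varphi)(3,1)&\leqslant(\zeta\gamma+\zeta\beta-\theta_3)q+O(q^2),\\
(M\varphi-\varphi)(1,\ell)&\leqslant\big(\alpha+1-\gamma\theta_1+O(q)\big)+\ell q\big(\zeta\beta-\alpha\theta_1+O(q)\big),
\end{align*}
with implicit constants independent of $\ell$. Moreover $M\varphi(i,k)\leqslant k^2M\varphi(i,1)$ for $i=2,3$. By \eqref{eq:four}, for large $n$ we have $M\varphi\leqslant\varphi$, and also $\varphi\geqslant1$. By iteration, the skeletons with a given number of steps contribute at most $\varphi(\circ)\leqslant\alpha n$. There are fewer than $n$ steps, so the lemma follows.
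\end{proof}

\begin{corol}\label{cor:transfer}
Fix $\delta,\varepsilon>0$. For each triangle of size at least $\delta n$ and each skeleton from it, forbid a fraction at most $e^{-\varepsilon n}$ of the possible sequences of shifts of the free steps. Then there is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. Every greedy history from a tight triangle of size at least $\delta n$ has defect at most $\varepsilon n$, and its sequence of shifts is not forbidden.
\end{corol}
\begin{proof}
Apply \eqref{eq:count} and Lemma~\ref{lem:skeleton} with $\theta=(2,2,2)$, and sum over the at most $n^3$ triangles. The probability of failure is at most $e^{O(\sqrt n)}(\zeta^{-\varepsilon n}+e^{-\varepsilon n})$.
\end{proof}

The surface $\theta_1\theta_2\theta_3=\theta_1+\theta_2+\theta_3$ contains the point $\sqrt3\,\one$, which matches the constant $\sqrt{12}=2\sqrt3$ in Theorem~\ref{thm:known}(iv). This forces the three types to be balanced.

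\begin{lemma}\label{lem:balance}
Let $\varepsilon>0$. For every small enough $\eta>0$ there is $c>0$ such that the following holds for large $n$. If $\eta n\leqslant|v|\leqslant2\eta n$ and $\max_i\big|v_i-|v|/3\big|\geqslant\varepsilon|v|$, then $\pi(\Delta(v)\text{ is tight})\leqslant e^{-c\sqrt n}$.
\end{lemma}
\begin{proof}
Some $i$ satisfies $v_i\geqslant(1/3+\varepsilon/2)|v|$. Take $\theta=(\sqrt3+x+x^{3/2})\one-3xe_i$, with $x>0$ small and depending only on $\varepsilon$. The function $\theta_1\theta_2\theta_3-\theta_1-\theta_2-\theta_3$ vanishes at $\sqrt3\,\one$, where its gradient is $(2,2,2)$. So its value at $\theta$ is $6x^{3/2}+O(x^2)>0$. Also $\theta\cdot v\leqslant(\sqrt3-\varepsilon x)|v|$.

Let $m=n-|v|$. Theorem~\ref{thm:known}(iv) gives $\tb_m/\tb_n\leqslant Ce^{-\sqrt3|v|/\sqrt n}$. By \eqref{eq:count} and Lemma~\ref{lem:skeleton},
\[\pi(\Delta(v)\text{ is tight})\leqslant Cn^2\exp\bigg(\frac{|v|}{\sqrt n}\Big(\frac{\sqrt3-\varepsilon x}{\sqrt{1-2\eta}}-\sqrt3\Big)\bigg).\]
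The inner bracket is negative when $\eta$ is small.
\end{proof}

\subsection{The profile of a typical history}

A step of size $1$, type $i$ and shift $h$, starting from a triangle of size $j$, has \emph{parameters} $(j/n,i,h/j)\in[0,1]\times\{1,2,3\}\times[0,1]$. The \emph{profile} of a history is the measure that puts mass $1/n$ on the parameters of each step of size $1$. Let $\lambda$ be the uniform probability on the space of parameters.

\begin{prop}\label{prop:profile}
For each weak neighborhood of $\lambda$ there is $c>0$ such that, for large $n$, a uniform basis has a history with profile in this neighborhood with probability at least $1-e^{-c\sqrt n}$.
\end{prop}
\begin{proof}
Fix finitely many test functions $g$, bounded by $1$ and $1$-Lipschitz, and a small $\delta>0$. It suffices to find a history whose profile $\nu$ satisfies $\int g\,d\nu=\int g\,d\lambda+O(\delta)$ for each of them, with an absolute implicit constant. Put $\bar g(s,i)=\int_0^1g(s,i,y)\,dy$, and let $\eta\leqslant\delta$ be given by Lemma~\ref{lem:balance} for $\varepsilon=\delta$. With probability at least $1-e^{-c\sqrt n}$, the following two properties hold.
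\begin{enumerate}
\item[(a)] Every greedy history from a tight triangle of size at least $\delta n$ has defect at most $\delta\eta n$, and the sum of $g-\bar g$ over its free steps is at most $\delta n$ in absolute value.
\item[(b)] Whenever $\Delta(u+d)\subset\Delta(u)$ are tight, with $\sz{\Delta(u)}\geqslant\delta n$ and $\eta\leqslant|d|/\sz{\Delta(u)}\leqslant2\eta$, we have $\big|d_i-|d|/3\big|\leqslant\delta|d|$ for all $i$.
\end{enumerate}
Property (a) follows from Corollary~\ref{cor:transfer} and Hoeffding's inequality, since the mean of $g-\bar g$ over the shifts of a free step is $O(1/(\delta n))$. Property (b) follows from Lemma~\ref{lem:balance} and a union bound. Indeed, given that $\Delta(u)$ is tight, the restriction of $B$ to it is a uniform basis by Lemma~\ref{lem:tight}(i).

By repeatedly keeping a larger summand, as in the argument of Aizenman and Lebowitz \cite{AL88}, we find a tight triangle with size in $[\delta n,2\delta n]$. Consider its greedy history, whose steps have size at most $\delta\eta n$ by (a). Let $\Delta(v)$ be a triangle of this history. Starting from $T_n$, we can descend in the history by jumps that each remove a fraction between $\eta$ and $2\eta$ of the current size, until this size exceeds that of $\Delta(v)$ by at most $\eta n$. Adding the estimates (b) gives $\big|v_i-|v|/3\big|\leqslant2\delta n$.

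Therefore, for all $s\in[0,1]$, the number of free steps of type $i$ that start from a size at least $sn$ is $(1-s)n/3+O(\delta n)$. By summation by parts, the sum of $\bar g$ over the free steps is $n\int g\,d\lambda+O(\delta n)$. Property (a) concludes.
\end{proof}

\subsection{From histories to limit shapes}

\begin{lemma}\label{lem:continuity}
Consider a sequence of bases $B$, of sizes $n\to\infty$, having histories whose profiles converge weakly to $\lambda$. Then the empirical measures of $B$ and of the diagram of $\Psi(B)$ converge to $\mu_\triangle$ and $\mu_\square$.
\end{lemma}
\begin{proof}
The masses of the profiles tend to $1$, so the initial triangle and the steps of size at least $2$ have total size $o(n)$. It is thus enough to locate the points added by steps of size $1$.

If $\Delta(v)$ is a triangle of the history, of size $sn$, then $v$ is the sum of the later increments. So $v/n=\frac13(1-s)\one+o(1)$, uniformly in $s$. A step from this triangle with parameters $(s,i,y)$ adds the cell $v-e_i+sn\big(ye_{i+1}+(1-y)e_{i+2}\big)$. This gives the convergence to $\mu_\triangle$.

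By Theorem~\ref{thm:known}(iii), a step of size $k$ inserts $k$ points in the current diagram and preserves the relative order of the old points. Follow a point created by a step of size $1$ whose parameters converge to $(s,i,y)$, with $s>0$, and fix a coordinate $j$. Let $nR_n(t)$ be the rank of this point in coordinate $j$ when the size first exceeds $tn$, and let $nR_n(1)$ be its final rank. For $t\leqslant t'$ we have $0\leqslant R_n(t')-R_n(t)\leqslant t'-t+o(1)$. So, along a subsequence, $R_n$ converges uniformly to a Lipschitz function $R$ on $[s,1]$, with $0\leqslant R(t)\leqslant t$. Its initial value is $R(s)=s\xi_j$, where $\xi=ye_i+e_{i+1}$.

A later step with parameters $(t,i',y')$ raises the rank by $1$ in exactly two cases: when $i'=j+1$, and when $i'=j$ and its shift $y'tn$ is less than the current rank. The curve $y't=R(t)$ is $\lambda$-negligible, so the convergence of the profiles gives
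\[R(t)=R(s)+\frac13\int_s^t\Big(1+\frac{R(u)}u\Big)du.\]
The unique solution is $R(t)=t/2+(R(s)-s/2)(t/s)^{1/3}$. Hence the final position of the point, divided by $n$, tends to $\frac12(1-s^{2/3})\one+s^{2/3}\xi$. By compactness, this approximation is uniform over all steps with $s$ bounded away from $0$. The convergence to $\mu_\square$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix neighborhoods of $\mu_\triangle$ and $\mu_\square$. The weak topology on profiles is metrizable. So Lemma~\ref{lem:continuity} provides a neighborhood of $\lambda$ such that, for large $n$, a history with profile in it forces both empirical measures into the prescribed neighborhoods. We conclude by Proposition~\ref{prop:profile} and the fact that $\Psi$ is a bijection.
\end{proof}

\begin{rem}
The speed $\sqrt n$ in Theorem~\ref{thm:shape} cannot be improved. The $1$-spread bases have total probability $1/\tb_n=e^{-O(\sqrt n)}$, and their diagrams lie in the plane $p_2+p_3=n+1$.
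\end{rem}

\subsection{Slow mixing from a typical basis}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(ii)]
The density of $\mu_\triangle$ is bounded near the corners. So we can fix $\varepsilon>0$ such that the closed corner triangle of relative size $5\varepsilon$ has mass less than $\varepsilon$. Let $r=4\lceil\varepsilon n\rceil$, and call a basis \emph{light} if $|B\cap\Lambda_r|\leqslant r/4$. By Theorem~\ref{thm:shape}, a uniform basis is light with probability at least $1-e^{-c_1\sqrt n}$, for some $c_1>0$. Put $c=c_1/4$. We apply a union bound to the stationary chain, and then Markov's inequality. For all but a fraction $e^{-c\sqrt n}$ of the initial bases, the chain stays light from time $0$ to time $\lfloor e^{c\sqrt n}\rfloor$ with probability at least $1-\frac12e^{-c\sqrt n}$.

For $0\leqslant k\leqslant r/2$, let $M_k=\min_{k\leqslant l\leqslant r}D_l$. A move between light bases preserves $M_k$. If the move changes $D_l$ with $l<r$, this follows from Lemma~\ref{lem:move}. If it changes $D_r$, it follows from $D_r\geqslant3r/4>D_k$. For a light basis we have $M_0=0$ and $M_{r/2}\geqslant r/4$. If $M_k<M_{k+1}$, then $D_k=M_k<M_{k+1}\leqslant D_{k+1}\leqslant D_k+1$, so the increase equals $1$ and the row $\Lambda_{k+1}\setminus\Lambda_k$ is empty. Hence at least $r/4$ rows, determined by the initial basis, stay empty as long as the chain stays light. They have distinct lengths, so their union $Q$ has at least $\varepsilon^2n^2/2$ cells.

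It remains to show that $\pi(B\cap Q=\varnothing)$ is exponentially small in $n$, uniformly over sets $Q$ of this size. Let $\delta=\varepsilon^2/12$. Consider a skeleton of defect at most $\delta n$, from a triangle with size in $[\delta n,2\delta n]$. The rows added by its free steps cover all but at most $3\delta n^2$ cells of $T_n$, hence at least $\varepsilon^2n^2/4$ cells of $Q$. A free step puts its point in any cell of its row, and rows have at most $n$ cells. So the fraction of sequences of shifts that avoid $Q$ is at most $e^{-\varepsilon^2n/4}$. Every basis has a tight triangle with size in $[\delta n,2\delta n]$, so Corollary~\ref{cor:transfer} concludes.
\end{proof}

\section{Exact sampling}\label{sec:sampling}

In this section, we give a replacement for the solitaire as a sampler. We refine the decomposition by minimal cuts of \cite{EPST26} so that the recursive method of \cite{NW78} applies.

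\begin{prop}
A uniform element of $\B_n$, or of $\A_n$, can be generated exactly in expected polynomial time.
\end{prop}
\begin{proof}
For $1\leqslant k\leqslant n$, a basis $B$ has at least $k$ points with $p_i<k$, by Theorem~\ref{thm:known}(i). Let $\kappa_i(B)$ be the least $k$ for which it has exactly $k$. Suppose that $B$ is the shifted sum of $B'$ and $B''$, where the triangle $\Delta(w)$ of $B''$ is attached in direction $i$. Then $\kappa_i(B)=\kappa_i(B'')$, and for $l\neq i$,
\[\kappa_l(B)=\begin{cases}\kappa_l(B')&\text{if }\kappa_l(B')\leqslant w_l,\\ n&\text{otherwise.}\end{cases}\]
Indeed, only $B'$ has points with $p_l<w_l$. In the second case $w_l<|B'|$, so for $w_l<k<n$ the number of points with $p_l<k$ is at least $\min(k,|B'|)+\min(k-w_l,|B''|)>k$.

For $n\geqslant2$, let $i$ be the least index with $\kappa_i(B)<n$. It exists by Theorem~\ref{thm:known}(ii). By Lemma~\ref{lem:tight}, the tight triangle $\Delta(\kappa_i(B)e_i)$ touches another tight triangle, and their hull is $T_n$ by minimality of $\kappa_i(B)$. So $B$ is, in a unique way, a shifted sum in direction $i$ with $|B''|=\kappa_i(B)$.

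The bases of size $n$ with a given vector $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ are therefore in bijection with triples $(B',B'',h)$, subject to conditions that involve only the shift $h$ and the sizes and vectors of $B'$ and $B''$. The $O(n^4)$ numbers of bases with a given size and vector have $O(n\log n)$ bits, so they can all be computed in polynomial time. To sample, choose $\kappa$, then the shift and the sizes and vectors of the two parts, each with probability proportional to the corresponding count. Then sample the two parts recursively. Theorem~\ref{thm:known}(iii) builds $\Psi(B)$ along the way.
\end{proof}

\section{Discussions}\label{sec:discu}

\subsection{The constant in the exponent}

We do not know whether $(\log\tau_n)/\sqrt n$ converges. The constant $\sqrt{12}$ only accounts for the cost of bringing the seed to a corner. The proof of Proposition~\ref{prop:weak} calls itself several times at each scale, as in the Tower of Hanoi. If this branching is unavoidable, the true constant could be strictly larger.

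\subsection{Fluctuations}

The computation in Lemma~\ref{lem:balance} suggests that moving a tight triangle of macroscopic size by $xn$ from the center costs a factor $e^{-\Theta(x^2\sqrt n)}$. We therefore expect Gaussian fluctuations of order $n^{3/4}$ around the limits of Theorem~\ref{thm:shape}. Proving this would require a version of Lemma~\ref{lem:skeleton} without polynomial loss, together with a matching lower bound.

\end{document}
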